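\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,dsfont}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ma}{\mathbb{M}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\oo}{\overline}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cs}{{\rm C}$^\ast$}
\newcommand{\sss}{\mathrm{s}}
\newcommand{\rrr}{\mathrm{r}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
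\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Decomposing approximately order zero maps]{An elementary proof of the decomposition theorem for approximately order zero maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kochanek's theorem that a self-adjoint, approximately order zero map $\phi$ between \cs-algebras is, under either of two hypotheses on $\phi(1)$, the sum of a small map and a weighted approximate Jordan $^\ast$-homomorphism. The proof rests on functional calculus and one quadratic inequality. Its estimates do not involve $\n{\phi}$, and for maps into $\Ma_n(\C)$ it replaces the factor $256^n$ by $n^2$. We also correct a commutator estimate used in the original argument.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
A linear map which respects zero products often turns out to be a homomorphism multiplied by a weight (see \cite{ABEV}). For \cs-algebras, much can be said even if only products of positive elements are tested. Wolff \cite{wolff} showed that a bounded self-adjoint map $\phi$ on a unital \cs-algebra which preserves their orthogonality is $\phi(1)$ times a Jordan $^\ast$-homomorphism. Winter and Zacharias \cite{WZ1} obtained the corresponding description of completely positive order zero maps, which underlies the theory of nuclear dimension \cite{WZ2}.

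This paper concerns the approximate version of Wolff's theorem found by Kochanek \cite{K}, whose terminology we adopt. Related stability questions were studied by Alaminos, Extremera and Villena \cite{AEV} and, for $2$-positive maps, by Sato \cite{sato}.

\begin{definition}
Let $\phi\colon\Aa\to\Bb$ be a bounded linear map between \cs-algebras. It is {\it self-adjoint} if it commutes with the involution, and it is an $\e$-{\it order zero map} if
$$
\n{\phi(x)\phi(y)}\leq\e\n{x}\n{y}\quad\mbox{whenever }x,y\geq 0\mbox{ and }xy=0.
$$
It is a $\delta$-{\it Jordan $^\ast$-homomorphism} if, for all $x\in\Aa$,
$$
\n{\phi(x^\ast)-\phi(x)^\ast}\leq\delta\n{x}\quad\mbox{and}\quad\n{\phi(x)^2-\phi(x^2)}\leq\delta\n{x}^2.
$$
\end{definition}

Throughout, $\Bb$ acts nondegenerately on a Hilbert space $\Hh$. When $\Aa$ is unital, we write $h=\phi(1)$ and consider two hypotheses:
\begin{itemize}
\item[$(\mathsf{H}_1)$] $h$ is annihilated by a polynomial of degree $N\geq 1$;
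\item[$(\mathsf{H}_2)$] $\mathrm{C}^\ast(h)\subseteq\phi(\Zz(\Aa))$, where $\Zz(\Aa)$ is the center of $\Aa$.
\end{itemize}
Under $(\mathsf{H}_2)$, the {\it relative openness index} is the least $M\geq 0$ such that
\begin{equation}\label{open}
\{g\in\mathrm{C}^\ast(h)\colon\n{g}\leq 1\}\subseteq\oo{\{\phi(z)\colon z\in\Zz(\Aa),\ \n{z}\leq M\}}.
\end{equation}
It is finite by the Open Mapping Theorem, applied to $\phi$ on $\Zz(\Aa)\cap\phi^{-1}(\mathrm{C}^\ast(h))$. The main result of \cite{K} reads as follows.

\begin{theorem}[{\cite[Thm.~B and Thm.~7.2]{K}}]\label{K_thm}
Suppose that $\Aa$ is unital, $0<\e\leq 1$, and $\phi\colon\Aa\to\Bb$ is a self-adjoint $\e$-order zero map satisfying $(\mathsf{H}_1)$ or $(\mathsf{H}_2)$. Put $\theta=\frac{1}{16}$ in the first case and $\theta=0.0003$ in the second. Then $\phi=\phi_\sss+\phi_\rrr$ for bounded linear maps $\phi_\sss,\phi_\rrr\colon\Aa\to\Bb''$ such that:
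\begin{itemize}
\item[{\rm (i)}] $\n{\phi_\sss}\leq(6K+7)\n{\phi}^{4/5}\e^\theta$;
\item[{\rm (ii)}] the range of $\phi_\rrr$ lies in a corner $\Cc$ of $\oo{h\Bb''h}$;
\item[{\rm (iii)}] unless $\phi_\rrr=0$, the element $\phi_\rrr(1)$ has an inverse in $\Cc$, and $\phi_\rrr(1)^{-1}\phi_\rrr(\,\cdot\,)$ is a unital $\delta$-Jordan $^\ast$-homomorphism, where
$$
\delta=\begin{cases}
24\big(C^2(K+2)^5+10C+17\big)\n{\phi}\e^\theta&\mbox{under }(\mathsf{H}_1),\\
D\big(\n{\phi}^{391/128}+\n{\phi}^{31/8}\big)\mathcal{O}(\e^\theta)&\mbox{under }(\mathsf{H}_2).
\end{cases}
$$
\end{itemize}
Here $K$ is an absolute constant, $C$ depends only on $N$, and $D$ only on $M$. For positive $\phi$ satisfying $(\mathsf{H}_1)$, one may replace $6K+7$ by $37$ and $(K+2)^5$ by $2$.
\end{theorem}

The argument in \cite{K} uses the Lusin--Souslin theorem and transfinite induction on Baire classes, the operator H\"older inequality of Aleksandrov and Peller \cite{AP}, weak polar decompositions, and the stability theorem of \cite{AEV}. We need none of these. Our results are Theorems A and B below, of which the first collects the structural facts.

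\begin{theoremA}
Let $\phi\colon\Aa\to\Bb$ be an $\e$-order zero map. If $\Aa$ has no unit, $\phi$ extends to an $\e$-order zero map from the unitization $\Aa^\dag$ into $\Bb''$. If $\Aa$ is unital, then for every $x\in\Aa$:
\begin{itemize}
\item[{\rm (a)}] $\n{\phi(x)^2-h\phi(x^2)}\leq 32\e\n{x}^2$;
\item[{\rm (b)}] if $\phi$ is self-adjoint, then
$$
\dist\big(\phi(x),\oo{h\Bb h}\big)\leq\min\big\{\n{\phi},8\sqrt{2\e}\big\}\n{x}\leq 3\n{\phi}^{3/5}\e^{1/5}\n{x};
$$
\item[{\rm (c)}] if $h\neq 0$ and $P$ is a polynomial of degree at most $d$, then
$$
\n{[P(h),\phi(x)]}\leq\frac{8d^2\e}{\n{h}}\sup_{|z|=\n{h}}|P(z)|\cdot\n{x}.
$$
\end{itemize}
\end{theoremA}

This contains \cite[Thm.~A]{K}, with one exception. There, for algebraic $h$, assertion (c) is stated with a constant depending on $N$ in place of $8d^2$. That form is false, as Example~\ref{counter} shows. It enters the proof of Theorem~\ref{K_thm} in \cite{K} under $(\mathsf{H}_1)$, so the next theorem also closes a gap. (All references to \cite{K} are to the arXiv version.)

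\begin{theoremB}
Suppose that $\Aa$ is unital, $\e>0$, and $\phi\colon\Aa\to\Bb$ is a self-adjoint $\e$-order zero map satisfying $(\mathsf{H}_1)$ or $(\mathsf{H}_2)$. Given any $t\geq\sqrt{2\e}$, put
\begin{equation}\label{kappa}
\kappa=\begin{cases}8N\e/t&\mbox{under }(\mathsf{H}_1),\\ 64M\e&\mbox{under }(\mathsf{H}_2).\end{cases}
\end{equation}
Then $h$ has a spectral projection $q$ for which $\phi_\rrr=q\phi(\,\cdot\,)q$ and $\phi_\sss=\phi-\phi_\rrr$ satisfy:
\begin{itemize}
\item[{\rm (i)}] $\n{\phi_\sss}\leq 24t$;
\item[{\rm (ii)}] the range of $\phi_\rrr$ lies in $\Cc=q\Bb''q$, which is a corner of $\oo{h\Bb''h}$;
\item[{\rm (iii)}] unless $q=0$, the element $\phi_\rrr(1)$ has an inverse in $\Cc$, and $\phi_\rrr(1)^{-1}\phi_\rrr(\,\cdot\,)$ is a unital $\delta$-Jordan $^\ast$-homomorphism with $\delta=(96\e+\kappa^2)/t^2$.
\end{itemize}
\end{theoremB}

Taking $t=10\e^{5/16}$ gives all of Theorem~\ref{K_thm} with smaller constants (Corollary~\ref{recover}).

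The proof of Theorem B needs three lemmas. Lemma~\ref{product} estimates $\phi(x)\phi(y)-h\phi(xy)$ for commuting $x$ and $y$. Its proof is the level set argument of Alaminos, Extremera, Godoy and Villena \cite[Thm.~1.1]{AEGV}, applied to the bilinear map $(u,v)\mapsto\phi(u)\phi(vy)$, and we give it in full. Lemma~\ref{cut} selects $q$. The idea of compressing by a spectral projection of $h$ is Kochanek's; under $(\mathsf{H}_1)$ we place the cut in a spectral gap and argue as in the $\sin\Theta$ theorem of Davis and Kahan \cite{DK}. The main simplifications are Lemma~\ref{domination}, which controls the range of $\phi$ by the \cs-identity alone, and formula \eqref{identity}, which computes the Jordan defect of the normalized map directly.

\section{Preliminaries}
\noindent
Two standard facts will be used repeatedly. First, every contraction $x$ in a \cs-algebra can be written as
\begin{equation}\label{four}
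x=x_1-x_2+\ii x_3-\ii x_4,
\end{equation}
where the $x_j$ are positive contractions in $\mathrm{C}^\ast(x)$. They are central if $x$ is central. If $x$ is self-adjoint, then $x_3=x_4=0$ and $x_1$ commutes with $x_2$.

Second, in a von Neumann algebra multiplication is separately weak$^\ast$ continuous and closed balls are weak$^\ast$ compact. Hence an estimate $\n{ab}\leq c$ survives a weak$^\ast$ limit in either factor while the other is kept fixed.

In \cite{K}, the results are phrased in terms of a nondegenerate representation $\pi$ of $\Bb$, with $\phi$ identified with $\pi\circ\phi$. Our convention $\Bb\subseteq\LL(\Hh)$ loses nothing, since passing to $\pi\circ\phi$ preserves all the hypotheses and increases none of $\e$, $N$, $M$, $\n{\phi}$.

\section{Unitization and weighted Jordan identities}
\noindent
We begin with the extension statement of Theorem A, which is not needed for Theorem B. The construction is that of \cite[Lemma~3.1]{K}, which in turn follows \cite{WZ1}.

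\begin{lemma}\label{extension}
If $\Aa$ is nonunital, every $\e$-order zero map $\phi\colon\Aa\to\Bb$ has an $\e$-order zero extension $\phi^\dag\colon\Aa^\dag\to\Bb''$ of the same norm, which is self-adjoint if $\phi$ is.
\end{lemma}
\begin{proof}
Take an approximate unit $(u_\lambda)$ of positive contractions such that $\phi(u_\lambda)$ has a weak$^\ast$ limit $h\in\Bb''$, and put $\phi^\dag(x+\alpha 1)=\phi(x)+\alpha h$. This map is self-adjoint if $\phi$ is. Separating the scalar parts of $a,b\in\Aa^\dag$, we see that $\phi(au_\lambda b)\to\phi^\dag(ab)$ weak$^\ast$. The case $b=1$ gives $\n{\phi^\dag}=\n{\phi}$. If $a,b\geq 0$ and $ab=0$, then $a^{1/2}b^{1/2}=0$, so
$$
\n{\phi(a^{1/2}u_\lambda a^{1/2})\,\phi(b^{1/2}u_\mu b^{1/2})}\leq\e\n{a}\n{b}.
$$
Now take the limit in $\lambda$, and then in $\mu$.
\end{proof}

From here until the end of Section~\ref{S_dec}, $\Aa$ is unital and $\phi\colon\Aa\to\Bb$ is an $\e$-order zero map. Consider the bounded bilinear map
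$$
W(x,y)=\phi(x)\phi(y)-h\phi(xy).
$$

\begin{lemma}\label{product}
If $x,y\in\Aa$ are commuting positive contractions, then $\n{W(x,y)}\leq 2\e$.
\end{lemma}
\begin{proof}
Identify $\mathrm{C}^\ast(1,x,y)$ with $C(X)$. The second adjoint extends $\phi|_{C(X)}$, and with it $W$, to bounded Borel functions on $X$, with values in $\Bb^{\ast\ast}$. By dominated convergence, the extended $\phi$ sends bounded pointwise convergent sequences to weak$^\ast$ convergent ones.

Fix $s\geq 0$ and let $e=\ind_{\{x>s\}}$. The continuous functions $e_n=\min\{1,(n(x-s)-1)_+\}$ converge pointwise to $e$, and $e_n(1-e_m)=0$ for $m\geq 2n$. For such $m$ and $n$,
$$
\n{\phi(e_n)\phi((1-e_m)y)}\leq\e\quad\mbox{and}\quad\n{\phi(1-e_m)\phi(e_ny)}\leq\e.
$$
Letting $m\to\infty$ and then $n\to\infty$, we find that both terms on the right of
$$
W(e,y)=\phi(e)\phi((1-e)y)-\phi(1-e)\phi(ey)
$$
have norm at most $\e$. Thus $\n{W(e,y)}\leq 2\e$. The lemma follows, because $x$ is the uniform limit of the averages $\frac1n\sum_{j=1}^n\ind_{\{x>j/n\}}$.
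\end{proof}

\begin{proof}[Proof of Theorem {\rm A(a)}]
Put $Q(x)=W(x,x)$. By \eqref{four} and Lemma~\ref{product}, we have $\n{Q(u)}\leq 8\e\n{u}^2$ for self-adjoint $u$. Write a contraction $x$ as $u+\ii v$ with $u,v$ self-adjoint. Then $\n{u},\n{v}\leq 1$, and $u\pm v=\mathrm{Re}\,((1\mp\ii)x)$ has norm at most $\sqrt2$. Therefore
$$
Q(x)=Q(u)-Q(v)+\tfrac{\ii}{2}\big(Q(u+v)-Q(u-v)\big)
$$
has norm at most $32\e$.
\end{proof}

\section{Commutator estimates}
\noindent
We have $[\phi(x),h]=W(x,1)$, and $[\phi(z),\phi(x)]=W(z,x)-W(x,z)$ for central $z$. Hence \eqref{four} and Lemma~\ref{product} give, for all $x\in\Aa$ and $z\in\Zz(\Aa)$,
\begin{equation}\label{comm}
\n{[h,\phi(x)]}\leq 8\e\n{x}\quad\mbox{and}\quad\n{[\phi(z),\phi(x)]}\leq 64\e\n{z}\n{x}.
\end{equation}

\begin{proof}[Proof of Theorem {\rm A(c)}]
The Leibniz rule and \eqref{comm} yield $\n{[h^j,\phi(x)]}\leq 8j\e\n{h}^{j-1}\n{x}$. By Cauchy's estimates, the coefficients $c_j$ of $P$ satisfy $|c_j|\n{h}^j\leq\sup_{|z|=\n{h}}|P(z)|$. Sum over $1\leq j\leq d$.
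\end{proof}

For the decomposition it is enough that one suitably placed spectral projection of $h$ almost commutes with the range of $\phi$. This is the only use we make of $(\mathsf{H}_1)$ and $(\mathsf{H}_2)$.

\begin{lemma}\label{cut}
Under the assumptions of Theorem {\rm B}, there is $s\in[t,2t]$ such that the projections $q=\ind_{(s,\infty)}(|h|)$ and $p=1-q$ satisfy
$$
\n{q\phi(x)p},\ \n{p\phi(x)q}\leq\kappa\n{x}\qquad(x\in\Aa).
$$
\end{lemma}
\begin{proof}
As $\phi$ is self-adjoint, it suffices to estimate $T=q\phi(x)p$ for $\n{x}\leq 1$.

Assume $(\mathsf{H}_1)$. The spectrum of $|h|$ has at most $N$ points, so it misses one of the $N+1$ disjoint intervals $(s,s+t/N)$, where $s=t+jt/N$ and $0\leq j\leq N$. For this $s$ we have $\n{hT}\geq(s+t/N)\n{T}$ and $\n{Th}\leq s\n{T}$. By \eqref{comm},
$$
\frac tN\n{T}\leq\n{hT-Th}=\n{q[h,\phi(x)]p}\leq 8\e.
$$

Assume $(\mathsf{H}_2)$ and take $s=t$. By \eqref{open} and \eqref{comm}, $\n{[g,\phi(x)]}\leq 64M\e$ for every contraction $g\in\mathrm{C}^\ast(h)$. The projection $q$ is the strong limit of such contractions, namely of $\min\{1,n(|h|-t)_+\}$. Hence $\n{T}=\n{[q,\phi(x)]p}\leq 64M\e$.
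\end{proof}

\section{Controlling the range by the value at the unit}
\noindent
A self-adjoint $\phi$ need not be positive, so no order relation ties $\phi(x)$ to $h$. The following inequality is a substitute.

\begin{lemma}\label{domination}
If $\phi$ is self-adjoint, then for every self-adjoint $b\in\LL(\Hh)$ and every $x\in\Aa$,
$$
\n{b\phi(x)},\ \n{\phi(x)b}\leq 4\big(\n{bh}+\sqrt{2\e}\,\n{b}\big)\n{x}.
$$
\end{lemma}
\begin{proof}
Let $m$ be the supremum of $\n{b\phi(x)}=\n{\phi(x)b}$ over all positive contractions $x$. If $x$ is a positive contraction, so is $x^2$, and Lemma~\ref{product} gives
$$
\n{b\phi(x)}^2=\n{b\phi(x)^2b}\leq\n{bh}\,\n{\phi(x^2)b}+2\e\n{b}^2.
$$
Thus $m^2\leq\n{bh}m+2\e\n{b}^2$, which forces $m\leq\n{bh}+\sqrt{2\e}\,\n{b}$. Now apply \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A(b)}]
For $\eta>0$, put $g=\min\{1,|h|/\eta\}$ and $b=1-g$. Since $g$ is a limit of polynomials in $h$ without constant term, $g\phi(x)g\in\oo{h\Bb h}$. Also $\n{b}\leq 1$ and $\n{bh}\leq\eta$, so
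$$
\n{\phi(x)-g\phi(x)g}\leq\n{b\phi(x)}+\n{\phi(x)b}\leq 8\big(\eta+\sqrt{2\e}\big)\n{x}.
$$
Let $\eta\to 0$. The distance is trivially at most $\n{\phi}\n{x}$ as well, and the minimum of $\n{\phi}$ and $8\sqrt{2\e}$ does not exceed their weighted geometric mean $\n{\phi}^{3/5}(128\e)^{1/5}$.
\end{proof}

\section{Decomposition---passing to a corner}\label{S_dec}
\noindent
We now combine the three lemmas.

\begin{proof}[Proof of Theorem {\rm B}]
Take $s$, $q$ and $p$ from Lemma~\ref{cut}. Let $k=f(h)\in\Bb''$, where $f(\lambda)=1/\lambda$ for $|\lambda|>s$ and $f(\lambda)=0$ otherwise. Then $k$ is self-adjoint and
$$
kh=hk=q,\qquad kq=qk=k,\qquad\n{k}\leq 1/t,\qquad\n{ph}\leq 2t.
$$
For $c\in\Bb''$ we have $qcq=h(kck)h$. Hence $q\in\Cc\subseteq h\Bb''h$ and $\Cc=q\,\oo{h\Bb''h}\,q$, which is (ii).

Fix a contraction $x\in\Aa$ and write $a=\phi(x)$. Since $\sqrt{2\e}\leq t$, Lemma~\ref{domination} with $b=p$ and with $b=k$ gives
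\begin{equation}\label{bounds}
\n{pa},\ \n{ap}\leq 12t\quad\mbox{and}\quad\n{ka}\leq 8.
\end{equation}
As $\phi_\sss(x)=pa+qap$, we obtain (i).

If $q\neq 0$, then $k$ is the inverse of $\phi_\rrr(1)=hq$ in $\Cc$. The map in (iii) is therefore $\Xi=k\phi(\,\cdot\,)q$, and $\Xi(1)=q$. By \eqref{comm},
$$
\n{\Xi(x^\ast)-\Xi(x)^\ast}=\n{qak-kaq}=\n{k[h,a]k}\leq 8\e/t^2\leq\delta.
$$
Next, $\Xi(x)^2-\Xi(x^2)=k^2\big(haka-h\phi(x^2)\big)q$, while
$$
haka=aqa+[h,a]ka=a^2-apa+[h,a]ka.
$$
Consequently,
\begin{equation}\label{identity}
\Xi(x)^2-\Xi(x^2)=k^2\Big(\big(a^2-h\phi(x^2)\big)+[h,a]\,ka-(qap)(paq)\Big)q.
\end{equation}
The first of the three terms has norm at most $32\e$, by Theorem A(a). The second has norm at most $64\e$, by \eqref{comm} and \eqref{bounds}. The third has norm at most $\kappa^2$, by Lemma~\ref{cut}. Since $\n{k^2}\leq t^{-2}$, this proves (iii).
\end{proof}

It remains to choose $t$ so as to obtain the estimates in Kochanek's form.

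\begin{corollary}\label{recover}
Theorem~{\rm\ref{K_thm}} holds with
$$
\n{\phi_\sss}\leq 3\n{\phi}^{4/5}\e^\theta\quad\mbox{and}\quad
\delta=\begin{cases}N^2\n{\phi}\e^\theta&\mbox{under }(\mathsf{H}_1),\\ (1+41M^2)\n{\phi}^{31/8}\e^\theta&\mbox{under }(\mathsf{H}_2).\end{cases}
$$
\end{corollary}
\begin{proof}
If $\n{\phi}\leq 3^5\e^{5\theta}$, then $\n{\phi}\leq 3\n{\phi}^{4/5}\e^\theta$, and we take $\phi_\rrr=0$, $\Cc=\{0\}$. Otherwise apply Theorem B with $t=10\e^{5/16}\geq\sqrt{2\e}$. Then
$$
\n{\phi_\sss}\leq 240\e^{5/16}\leq 3^5\e^{5\theta}=3\big(3^5\e^{5\theta}\big)^{4/5}\e^\theta\leq 3\n{\phi}^{4/5}\e^\theta.
$$
Under $(\mathsf{H}_1)$ we have $\n{\phi}\geq\e^{5/16}$, so
$$
(96\e+\kappa^2)/t^2=0.96\,\e^{3/8}+0.0064\,N^2\e^{3/4}\leq N^2\e^{3/8}\leq N^2\n{\phi}\e^{1/16}.
$$
Under $(\mathsf{H}_2)$ we have
$$
(96\e+\kappa^2)/t^2=0.96\,\e^{3/8}+40.96\,M^2\e^{11/8}\leq(1+41M^2)\e^{3/8},
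$$
and $\n{\phi}\geq\e^{5\theta}$ gives $\e^{3/8}\leq\e^{21\theta}\leq\n{\phi}^{31/8}\e^\theta$.
\end{proof}

These bounds imply those of Theorem~\ref{K_thm}, including the ones for positive maps, with $D=1+41M^2$, any $K\geq 0$ and any $C\geq N-1$. In particular, the values of $K$ and $C$ used in \cite{K} are admissible.

\section{Examples}
\noindent
By the Cayley--Hamilton theorem, $(\mathsf{H}_1)$ holds with $N=n$ for maps into $\Ma_n(\C)$. This gives the last assertion of \cite[Thm.~B]{K} without positivity, and with $n^2$ in place of $\mathcal{O}(256^n)$.

\begin{corollary}
Let $\Aa$ be a \cs-algebra, with $\Aa^\dag=\Aa$ if it is unital, and let $\Bb$ be a \cs-subalgebra of $\Ma_n(\C)$. Suppose that $\phi\colon\Aa\to\Bb$ is a self-adjoint $\e$-order zero map, where $0<\e\leq 1$. Then there are a corner $\Cc$ of $\Bb$ and a bounded linear map $\Phi\colon\Aa^\dag\to\Cc$ with $\n{\phi-\Phi|_\Aa}\leq\rho$ such that either $\Phi=0$, or $\Phi(1)$ has an inverse in $\Cc$ and $\Phi(1)^{-1}\Phi(\,\cdot\,)$ is a unital $\delta$-Jordan $^\ast$-homomorphism. For $(\rho,\delta)$ one may take either of the pairs
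$$
\big(3\n{\phi}^{4/5}\e^{1/16},\ n^2\n{\phi}\e^{1/16}\big),\qquad\big(34\e^{1/3},\ 48\e^{1/3}+16n^2\e^{2/3}\big).
$$
\end{corollary}
\begin{proof}
Let $\Bb$ act on the range of its unit, so that $\Bb''=\Bb$. Extend $\phi$ by Lemma~\ref{extension} if necessary. Then apply Corollary~\ref{recover}, or Theorem B with $t=\sqrt2\,\e^{1/3}$.
\end{proof}

Finally, we show that in Theorem A(c) the degree of $P$ cannot be replaced by the degree of algebraicity of $h$.

\begin{example}\label{counter}
According to \cite[Thm.~A(c)]{K}, a self-adjoint $\e$-order zero map with $(\mathsf{H}_1)$, $h\neq 0$ and $\n{\phi}>\sqrt{(K+2)^5\e}$ should satisfy
\begin{equation}\label{false}
\n{[P(h),\phi(x)]}\leq\frac{C\e}{\n{h}}\sup_{|z|=\n{h}}|P(z)|\cdot\n{x}
\end{equation}
for all polynomials $P$ with $P(0)=0$, where $C$ depends only on $N$. For $0<\e<1$, put
$$
h=\begin{pmatrix}1&0\\0&1-\e\end{pmatrix},\qquad e=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},
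$$
and define $\phi\colon\C^2\to\Ma_2(\C)$ by $\phi(\lambda,\mu)=h^{1/2}(\lambda e+\mu(1-e))h^{1/2}$. This map is completely positive, $\phi(1,1)=h$, $\n{\phi}=\n{h}=1$, and $N=2$. It is an $\e$-order zero map, because
$$
\phi(1,0)\phi(0,1)=h^{1/2}e(h-1)(1-e)h^{1/2}
$$
and its adjoint have norm at most $\e$. However,
$$
\n{[h^j,\phi(1,0)]}=\tfrac12\sqrt{1-\e}\,\big(1-(1-\e)^j\big)\xrightarrow[\,j\to\infty\,]{}\tfrac12\sqrt{1-\e}.
$$
So \eqref{false} fails for $P(z)=z^j$ when $\e$ is small and $j$ is large. The step at fault in \cite[Prop.~5.2]{K} is the reduction of $P$ modulo the minimal polynomial of $h$, which preserves $P(h)$ but can increase the supremum of $|P|$ on the circle.

The example also shows why $s$ has to be chosen in Lemma~\ref{cut}: the commutator of $\phi(1,0)$ with the spectral projection $\ind_{\{1\}}(h)$ has norm $\frac12\sqrt{1-\e}$.
\end{example}

\end{document}
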